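\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of stability for the lens rigidity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a non-trapping metric on $\R^d$, $d\geq3$, that is Euclidean outside a compact subset of a strictly convex domain. Bao and Zhang proved that if the metric is strong fold-regular, then the lens rigidity problem is Lipschitz stable at it, modulo diffeomorphisms and a finite dimensional space. We give a short proof of their theorem, with a somewhat stronger estimate. For a given covector, an arbitrarily small rotation of a geodesic normal to it makes the conjugate points invisible at that covector. The linear estimate then follows from one application of stationary phase, and no Fourier integral operators are needed. The nonlinear estimate uses conservation of speed and a single change of gauge.
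\end{abstract}

\section{Introduction and statement of the main result}

Let $M\subset\R^d$ be the closure of a smooth, bounded, strictly convex domain $M^\circ$, and let $g$ be a metric on $\R^d$ that equals the Euclidean metric $e$ outside a set $\hat M\Subset M^\circ$. We write $\cH^t(g)$, or $\cH^t$, for its geodesic flow on $T\R^d=\R^{2d}$. With $\nu$ the outer normal of $M$, put
\[
S_-\p M=\{(x,\theta): x\in\p M,\ |\theta|=1,\ \theta\cdot\nu(x)<0\}.
\]
The geodesic issued from $z\in S_-\p M$ leaves $M$ at a time $L(z)\in(0,\infty]$, and $g$ is non-trapping over time $T$ if $L\leq T$. The lens relation assigns to $z$ the exit time, point and direction. After its exit a geodesic is a straight line, so the same information is carried by the restriction of $\cH^T(g)$ to $S_-\p M$. The lens rigidity problem asks whether these data determine $g$ up to a diffeomorphism fixing the boundary.

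Conjugate points are a main obstacle in this problem. Stefanov and Uhlmann \cite{SU08,SU09} obtained generic local uniqueness when every covector is conormal to a geodesic free of them. Other results assume a convex foliation \cite{SUV} or a metric of Anosov type \cite{CGL}. On surfaces, conjugate points make the geodesic X-ray transform unstable \cite{MSU}.

Bao and Zhang \cite{BZ} proved a Lipschitz stability estimate in dimension $d\geq3$ for strong fold-regular metrics, where the geodesics used may carry fold conjugate points. They linearize the flow to an X-ray transform with a matrix weight, acting on the variation of the Christoffel symbols. Its normal operator is split into a pseudodifferential operator ($\Psi$DO) and Fourier integral operators, and the latter are bounded by the theory of fold caustics in \cite{SU12}. Such splittings have since been obtained for more general conjugate points \cite{HU} and for tensor fields on surfaces \cite{HK}.

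We prove the theorem of Bao and Zhang without this theory, in the following form.

\begin{thm}\label{thm-main}
Let $d\geq3$ and let $g$ be smooth. Suppose that $g-e$ is supported in $\hat M$, that $g$ is non-trapping over time $T$, and that $g$ is strong fold-regular (Definition \ref{def-fold}). Let $m>d/2$ be an integer and let $k=2m+9$. Then there are $\alpha\in C_0^\infty(S_-\p M)$ and a finite dimensional space $\fL$ of solenoidal symmetric 2-tensor fields in $L^2(M)$ with the following property.

For every metric $\tilde g$ that equals $e$ outside $\hat M$ and is sufficiently close to $g$ in $C^{k,\frac12}(M)$, there is a $C^{k,\frac12}$ diffeomorphism $\varphi$ of $M$, equal to the identity near $\p M$, such that
\begin{equation}\label{main}
\|\varphi^*\tilde g-g\|_{H^m(M)}\lesssim
\|\alpha(\cH^T(\tilde g)-\cH^T(g))\|_{H^{m+1}(S_-\p M)}
+\|\Pi(\varphi^*\tilde g-g)\|_{L^2(M)}.
\end{equation}
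Here $\Pi$ is the orthogonal projection onto $\fL$, and the constant does not depend on $\tilde g$.
\end{thm}

\begin{rmk}
Clearly $\varphi^*\tilde g=e$ near $\p M$. For $m=2+[\frac d2]$, Sobolev embedding gives
\[
\|\varphi^*\tilde g-g\|_{C^1(M)}\lesssim
\|\alpha(\cH^T(\tilde g)-\cH^T(g))\|_{H^{3+[\frac d2]}(S_-\p M)}
\quad\text{if }\ \varphi^*\tilde g-g\perp\fL.
\]
This is \cite[Theorem 1.1]{BZ}, with the same $k=13+2[\frac d2]$, with one cutoff function, and with $C^1$ in place of $C^0$. For the $C^0$ estimate, $m=1+[\frac d2]$ is enough.
\end{rmk}

\begin{rmk}
As in \cite{BZ}, the space $\fL$ consists of the solenoidal parts of the fields annihilated by the linearized problem; see \eqref{L} and the Appendix. We do not decide whether it is zero. Partial data are also allowed as in \cite{BZ}; see Remark \ref{rmk-partial}.
\end{rmk}

\begin{rmk}
Strong fold-regularity serves only to produce a cutoff $\alpha$ that is admissible in the sense of Definition \ref{def-adm}. The theorem holds for every admissible $\alpha$, whatever the type of the conjugate points.
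\end{rmk}

The proof has three ingredients. First, conservation of speed shows that one scalar component of the linearized flow is the ordinary X-ray transform $I$ of 2-tensor fields. No weighted transform is therefore required. Second, a conjugate vector $v$ at $x$ affects only the directions $\xi\in\ker d\exp_x(v)$. For fixed $\xi$, the strong fold-regular vectors with this property are isolated, and when $d\geq3$ we can rotate the geodesic within $\xi^\perp$ to avoid them. The Fourier transform of a localized backprojection of $If$ is then given, near the direction $\xi$, by an oscillatory integral in which conjugate points produce no critical points. Third, an extension operator gives a gauge that preserves supports. One contraction argument then replaces the two gauges of \cite{SU09,BZ} and the comparison between them.

Several of the ideas come from earlier work. The closest is \cite[Sections 4 and 9]{SU12}. There Stefanov and Uhlmann show that, under the rank condition of Definition \ref{def-fold}, the kernel direction locally determines the conjugate vector. They also recover singularities of functions near one fold by choosing a geodesic suited to the covector. Lemma \ref{lem-rotate} is a version of this observation. Condition \eqref{bolker} is a pointwise form of the Bolker condition of Guillemin \cite{Gu}, of the kind used for analytic singularities by Mazzucchelli, Salo and Tzou \cite{MST}. Ellipticity on solenoidal fields is checked as in \cite{SU04,SU08}. Our gauge is a compactly supported variant of those of Ebin \cite{Eb} and of Croke, Dairbekov and Sharafutdinov \cite{CDS}. Estimating the potential in a boundary collar and absorbing the quadratic error by interpolation follow \cite{SU04,SU09,BZ}. Our contribution is the short route through these ideas. The only results used without proof are textbook facts, stated where they are needed.

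Section \ref{sec-prelim} introduces the gauge and the linearization. Section \ref{sec-stab} contains the geometric lemma and states the linear estimates, which are proved in Section \ref{sec-back}. Theorem \ref{thm-main} is proved in Section \ref{sec-final}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notations}

We use the coordinates of $\R^d$. Unit vectors, orthogonality and the $L^2$ product refer to $g$, and a dot denotes the Euclidean pairing. The $H^j$ norm is written $\|\cdot\|_j$, and $H^j_K$ denotes the $H^j$ fields supported in $K$. Since $m>d/2$, we have $m\geq2$ and $H^m\subset C^0$.

Shrinking $M$ slightly by two homotheties with a common interior center, we fix smooth compact domains $K_0$ and $K$ with
\[
\hat M\subset K_0\subset K^\circ,\qquad K\subset M^\circ.
\]
The collar $\cC=M\setminus K_0^\circ$ is connected, and $g=e$ on it.

By convexity, a geodesic that meets $M^\circ$ can meet $\p M$ only transversally, and it never returns after leaving $M$. Hence $(z,t)\mapsto\cH^t(z)$ is an injective local diffeomorphism from $\{z\in S_-\p M,\ 0<t<L(z)\}$ to the unit bundle $SM^\circ$. Its image is closed because $L\leq T$, so it is all of $SM^\circ$. For a function $\alpha$ on $S_-\p M$ we may thus define $\alpha^\sharp$ on $SM^\circ$ by $\alpha^\sharp(\cH^t(z))=\alpha(z)$.

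For a continuous symmetric 2-tensor field $f$ supported in $K$, put $f(x,\theta)=f_{ij}(x)\theta^i\theta^j$ and
\[
If(x,\theta)=\int_\R f(\cH^t(x,\theta))\,dt,\qquad (x,\theta)\in SM.
\]
This function is constant along the flow. In the product $\alpha If$ it is restricted to $S_-\p M$.

\subsection{Decomposition of tensor fields with compact support}

For a vector field $v$, let
\[
(Dv)_{ij}=v^l\p_lg_{ij}+g_{lj}\p_iv^l+g_{il}\p_jv^l
\]
be the Lie derivative of $g$. Along a geodesic, $Dv(\gamma,\dot\gamma)=2\frac{d}{dt}g(v,\dot\gamma)$. Therefore
\begin{equation}\label{ID}
IDv=0\qquad\text{for } v\in H^{m+1}_K.
\end{equation}

Let $(\delta^sf)_i=g^{jl}\nabla_lf_{ij}$ and $\Delta^s=\delta^sD$. The Dirichlet problem $\Delta^sw=F$ in $M$, $w|_{\p M}=0$, is elliptic and uniquely solvable. For integers $j\geq1$ the solution satisfies
\begin{equation}\label{dirichlet}
\|w\|_{j+1}\lesssim\|F\|_{j-1},\qquad
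\|w\|_{C^{j+1,\frac12}}\lesssim\|F\|_{C^{j-1,\frac12}};
\end{equation}
see \cite[Section 3.3]{Sh} and \cite{ADN}. Let $Gf$ be the solution for $F=\delta^sf$. The solenoidal part of $f$ is $f^s=f-DGf$. It satisfies $\delta^sf^s=0$, and $f^s\perp DGf$ by integration by parts.

The field $Gf$ need not have compact support in $M^\circ$. To correct this, fix a linear operator $E$ that extends functions from $\cC$ to $M$ and is bounded in each of the norms $H^j$ and $C^{j,\frac12}$, $j\geq0$. Seeley's reflection \cite{Se} across $\p K_0$ is such an operator. Define
\[
Vf=Gf-E(Gf|_{\cC}).
\]
Then $V$ is bounded from $H^j$ to $H^{j+1}$ and from $C^{j,\frac12}$ to $C^{j+1,\frac12}$ for $j\geq1$. The field $Vf$ is supported in $K_0$, and
\begin{equation}\label{VD}
VDv=v\qquad\text{for } v\in H^{m+1}_{K_0},
\end{equation}
because $GDv=v$ and $v|_\cC=0$. Our gauge is the closed subspace
\[
\fS=\{h\in H^m_{K_0}: Vh=0\}.
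\]

\begin{lem}\label{lem-slice}
For $h\in\fS$ we have $\|h\|_m\lesssim\|h^s\|_m$.
\end{lem}

\begin{proof}
Let $w=Gh$. On $\cC$ we have $h=0$ and $g=e$, so $\p_iw_j+\p_jw_i=-h^s_{ij}$ there. It follows that
\[
2\p_i\p_jw_l=\p_lh^s_{ij}-\p_ih^s_{jl}-\p_jh^s_{il}\qquad\text{on }\cC.
\]
The field $w$ vanishes on $\p M$, and no nonzero affine function does. Poincar\'e's inequality therefore gives
$\|w\|_{H^{m+1}(\cC)}\lesssim\|\p^2w\|_{H^{m-1}(\cC)}\lesssim\|h^s\|_m$.
The condition $Vh=0$ says that $w=E(w|_\cC)$. Hence $\|w\|_{m+1}\lesssim\|h^s\|_m$ on all of $M$, and the claim follows from $h=h^s+Dw$.
\end{proof}

\subsection{Linearization of the geodesic flow}

For a metric $g'$, let $X(g')$ be the position component of $\cH^T(g')|_{S_-\p M}$. Let $P$ be the velocity component of $\cH^T(g)|_{S_-\p M}$. Note that $X(g)$ takes values outside $M^\circ$.

\begin{prop}\label{prop-lin}
Let $\alpha\in C_0^\infty(S_-\p M)$. If $h$ is supported in $K_0$ and small in $C^{m+4}$, then
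\[
\big\|\alpha\big(Ih+2P\cdot(X(g+h)-X(g))\big)\big\|_{m+1}\lesssim\|h\|_{C^{m+4}}^2.
\]
\end{prop}

\begin{proof}
Write $h=\epsilon h_1$ with $\|h_1\|_{C^{m+4}}=1$. For small $\tau$, let $\gamma_\tau$ be the geodesic of $g_\tau=g+\tau h_1$ issued from $z\in S_-\p M$, and let $Y=\p_\tau\gamma_\tau|_{\tau=0}$. The Christoffel symbols of $g_\tau$ are bounded in $C^{m+3}$ as functions of $(\tau,x)$, uniformly in $h_1$. By differentiable dependence for ordinary differential equations, the same is true of $\gamma_\tau(T)$ as a function of $(\tau,z)$. Taylor's formula yields
\[
X(g+h)-X(g)=\epsilon Y(T)+O(\epsilon^2)\qquad\text{in } C^{m+1}.
\]
Since $g_\tau=e$ on $\p M$, we have $g_\tau(\dot\gamma_\tau,\dot\gamma_\tau)=1$ for all $t$ and $\tau$. The derivative of this identity at $\tau=0$ is
\[
h_1(\gamma_0,\dot\gamma_0)+2\tfrac{d}{dt}\,g(Y,\dot\gamma_0)=0.
\]
Integrating over $[0,T]$ and using $Y(0)=0$, we get
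\begin{equation}\label{speed}
Ih_1+2P\cdot Y(T)=0,
\end{equation}
which proves the proposition.
\end{proof}

\section{Stability for the geodesic X-ray transform $I$}\label{sec-stab}

We regard $\exp_x$ as a map from $T_x\R^d$ to $\R^d$, with first and second differentials $d\exp_x$ and $d^2\exp_x$. The conjugate vectors at $x$ form the set $S(x)=\{v:\det d\exp_x(v)=0\}$. A vector $v\in S(x)$ is a fold vector if $\det d\exp_x$ has nonzero differential at $v$ and $\ker d\exp_x(v)$ is a line transversal to $S(x)$. The hypothesis of \cite{BZ} is the following.

\begin{definition}\label{def-fold}
A fold vector $v$, with kernel spanned by $\xi$, is \emph{strong fold-regular} if the linear map
\[
T_vS(x)\ni w\longmapsto d^2\exp_x(v)(\xi,w)\in\R^d
\]
has full rank, that is, if it is injective. The metric $g$ is \emph{strong fold-regular} if every $x\in M$ has a compact set $\mathcal Z(x)\subset S_xM$ with two properties.
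\begin{enumerate}
\item For $\theta\in\mathcal Z(x)$, the geodesic $t\mapsto\exp_x(t\theta)$ meets $\p M$ transversally, and all conjugate vectors $t\theta$, $t\in\R$, that occur before it reaches $\p M$ are strong fold-regular.
\item Every $\xi\in T_xM$ is orthogonal to some $\theta\in\mathcal Z(x)$.
\end{enumerate}
\end{definition}

We shall need only the following consequence of this hypothesis.

\begin{definition}\label{def-adm}
A function $\alpha\in C_0^\infty(S_-\p M)$ is \emph{admissible} if for all $x\in K$ and $0\neq\xi\in T_xM$ there is a unit vector $\theta\perp\xi$ such that $\alpha^\sharp(x,\theta)\neq0$ and
\begin{equation}\label{bolker}
d\exp_x(t\theta)\,\xi\neq0\qquad\text{for all } t\in\R \text{ with } \exp_x(t\theta)\in K.
\end{equation}
\end{definition}

Condition \eqref{bolker} allows conjugate points. It asks only that one Jacobi field, with $J(0)=0$ and $J'(0)=\xi$, have no second zero in $K$.

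\begin{lem}\label{lem-rotate}
Let $d\geq3$ and let $g$ be strong fold-regular. If $\alpha^\sharp(x,\theta)\neq0$ for all $x\in K$ and $\theta\in\mathcal Z(x)$, then $\alpha$ is admissible. In particular, admissible functions exist.
\end{lem}

\begin{proof}
Given $x$ and $\xi$, take $\theta_0\in\mathcal Z(x)$ orthogonal to $\xi$. As $d\geq3$, there are unit vectors $\theta_n\perp\xi$ with $\theta_n\to\theta_0$ and $\theta_n\neq\pm\theta_0$. For large $n$ we have $\alpha^\sharp(x,\theta_n)\neq0$. Suppose that \eqref{bolker} fails for all these $\theta_n$. Then there are $v_n=t_n\theta_n$ with
\[
d\exp_x(v_n)\xi=0,\qquad \exp_x(v_n)\in K.
\]
Since $|t_n|\leq T$, a subsequence converges to a vector $v=t_0\theta_0$ with the same two properties. Thus $v\neq0$, and $v$ is a strong fold-regular vector with kernel spanned by $\xi$. We have $v_n\in S(x)\setminus\{v\}$, so along a further subsequence $(v_n-v)/|v_n-v|$ tends to a unit vector $w\in T_vS(x)$. But then
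\[
d^2\exp_x(v)(\xi,w)=\lim_{n\to\infty}\frac{d\exp_x(v_n)\xi-d\exp_x(v)\xi}{|v_n-v|}=0,
\]
which contradicts Definition \ref{def-fold}.

For the last assertion, take $\alpha=1$ on the compact set of $z\in S_-\p M$ whose geodesics meet $K$.
\end{proof}

\begin{rmk}\label{rmk-partial}
The proof treats each $x$ separately, and the requirement in Definition \ref{def-adm} is open in $(x,\xi)$. Suppose that for each $x\in K$ we are given a cutoff $\alpha_x$ with $\alpha_x^\sharp(x,\cdot)\neq0$ on $\mathcal Z(x)$. By compactness some finite sum $\alpha=\sum_j|\alpha_{x_j}|^2$ is admissible, and $\|\alpha u\|_{m+1}\lesssim\sum_j\|\alpha_{x_j}u\|_{m+1}$. So only data near finitely many of the families $\mathcal Z(x)$ are needed.
\end{rmk}

We now state the linear estimates. They are understood to be trivially true when $\alpha If$ or $\alpha Ih$ is not in $H^{m+1}$.

\begin{thm}\label{thm-lin}
If $\alpha$ is admissible, then for all $f\in H^m_K$,
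\[
\|f\|_m\lesssim\|\alpha If\|_{m+1}+\|\delta^sf\|_{m-1}+\|f\|_{m-1}.
\]
\end{thm}

\begin{cor}\label{cor-lin}
If $\alpha$ is admissible, then the space
\begin{equation}\label{L}
\fL=\{f^s: f\in H^m_{K_0},\ \alpha If=0\}
\end{equation}
has finite dimension. With $\Pi$ the orthogonal projection onto it,
\begin{equation}\label{linear}
\|h\|_m\lesssim\|\alpha Ih\|_{m+1}+\|\Pi h\|_0\qquad\text{for all } h\in\fS.
\end{equation}
\end{cor}

\section{The X-ray transform $I$ and its backprojections}\label{sec-back}

\subsection{Local properties of the backprojections}

Write the Liouville measure of the unit bundle as $d\mu_x(\theta)\,dx$. It is invariant under $\cH^t$. For $a\in C_0^\infty(SM^\circ)$, define the scalar function
\[
N_af(x)=\int_{S_xM}a(x,\theta)\,If(x,\theta)\,d\mu_x(\theta).
\]
If $\alpha^\sharp\neq0$ on the support of $a$, the integrand equals $(a/\alpha^\sharp)(\alpha If)^\sharp$. Differentiating under the integral and using the coordinates $(z,t)$ on $SM^\circ$, we find that
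\begin{equation}\label{Nbound}
\|N_af\|_{m+1}\lesssim\|\alpha If\|_{m+1}.
\end{equation}

\begin{lem}\label{lem-symbol}
Let $(x_0,\xi_0,\theta_0)$ satisfy \eqref{bolker}, with $x_0\in K$, and put $\omega_0=g(x_0)\xi_0$. There are a neighborhood $\cU\subset SM^\circ$ of $(x_0,\theta_0)$ and a Fourier multiplier $B$ of order $0$ such that the following holds. For every $a\in C_0^\infty(\cU)$, the operator $BN_a$ agrees on $H^m_K$ with a classical $\Psi$DO of order $-1$, whose principal symbol at $(x_0,\omega_0)$ is
\begin{equation}\label{symbol}
F\longmapsto2\pi\int_{S_{x_0}M}a(x_0,\theta)\,F_{ij}\theta^i\theta^j\,\delta(\omega_0\cdot\theta)\,d\mu_{x_0}(\theta).
\end{equation}
\end{lem}

\begin{proof}
There are an open set $W$ with $K\subset W\subset M^\circ$, a neighborhood $\cU$ of $(x_0,\theta_0)$, and an open cone $\Gamma\ni\omega_0$ in $\R^d\setminus0$ such that
\begin{equation}\label{open}
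d\exp_x(t\theta)\,g(x)^{-1}\omega\neq0
\quad\text{if } (x,\theta)\in\cU,\ \omega\in\Gamma,\ \exp_x(t\theta)\in W.
\end{equation}
Indeed, $|t|\leq T$ here, so counterexamples for shrinking $W$, $\cU$ and $\Gamma$ would accumulate at a counterexample to \eqref{bolker}.

In the Fourier transform of $N_af$, write $If(x,\theta)=\int f(\cH^{-t}(x,\theta))\,dt$ and substitute $(x,\theta)=\cH^t(y,\eta)$. This gives
\[
\widehat{N_af}(\omega)=\int e^{-iy\cdot\omega}\,p^{ij}(y,\omega)f_{ij}(y)\,dy,
\]
where
\begin{equation}\label{p}
p^{ij}(y,\omega)=\int_\R\int_{S_yM}e^{-i\omega\cdot(\exp_y(t\eta)-y)}\,
a(\cH^t(y,\eta))\,\eta^i\eta^j\,d\mu_y(\eta)\,dt.
\end{equation}
Let $(y,\omega)\in W\times\Gamma$. The amplitude in \eqref{p} is smooth and supported in $|t|\leq T$. We look for the critical points of the phase in $(t,\eta)$ on this support.

Suppose first that $t\neq0$. Then $(t,\eta)\mapsto t\eta$ is a local diffeomorphism. At a critical point, $g(x)^{-1}\omega$ is therefore orthogonal to the range of $d\exp_y(t\eta)$, where $(x,\theta)=\cH^t(y,\eta)\in\cU$. Since the Wronskian of two Jacobi fields is constant, the $g$-adjoint of $d\exp_y(t\eta)$ is $d\exp_x(-t\theta)$. Hence $d\exp_x(-t\theta)g(x)^{-1}\omega=0$. As $\exp_x(-t\theta)=y\in W$, this is excluded by \eqref{open}.

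Near $t=0$, write $\omega=\lambda\hat\omega$ with $\lambda>0$ and $\hat\omega\cdot\hat\omega=1$. Then
\[
\omega\cdot(\exp_y(t\eta)-y)=\lambda t\rho,
\]
where $\rho$ is a smooth function of $(t,\eta,y,\hat\omega)$ with $\rho|_{t=0}=\hat\omega\cdot\eta$. The critical set is thus $\{t=\rho=0\}$. On it $d_\eta\rho\neq0$, so $t$ and $\rho$ can be completed to local coordinates on $\R\times S_yM$, depending smoothly on $(y,\hat\omega)$. For $A\in C_0^\infty(\R^2)$ we have the stationary phase expansion \cite[Section 7.7]{Ho}
\[
\iint e^{-i\lambda t\rho}A(t,\rho)\,dt\,d\rho\sim
2\pi\sum_{n\geq0}\frac{(-i)^n}{n!}\,\lambda^{-1-n}(\p_t\p_\rho)^nA(0,0),
\]
which may be differentiated in $\lambda$ and in smooth parameters. Using a partition of unity, we apply it near the critical set and integrate by parts elsewhere. We conclude that $p$ is a classical symbol of order $-1$ on $W\times\Gamma$, with leading term
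\[
2\pi\int_{S_yM}a(y,\eta)\,\eta^i\eta^j\,\delta(\omega\cdot\eta)\,d\mu_y(\eta).
\]

Finally, take $\psi\in C_0^\infty(W)$ equal to $1$ on $K$. Let $b\in C^\infty(\R^d)$ be supported in $\Gamma$ and, for large $\omega$, homogeneous of degree $0$ and equal to $1$ on the ray through $\omega_0$. If $B$ is the multiplier with symbol $b$, then for $f\in H^m_K$,
\[
BN_af(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\omega}\,b(\omega)\psi(y)p^{ij}(y,\omega)f_{ij}(y)\,dy\,d\omega.
\]
This is a $\Psi$DO with the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lin} and Corollary \ref{cor-lin}}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
We use the usual elliptic estimate. If $Q$ is a matrix of classical $\Psi$DOs of order $0$ on $\R^d$ whose principal symbol is injective on $K\times(\R^d\setminus0)$, then
\begin{equation}\label{elliptic}
\|f\|_m\lesssim\|Qf\|_m+\|f\|_{m-1}\qquad\text{for } f\in H^m_K.
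\end{equation}
This follows from a parametrix for $Q^*Q$ near $K$; see \cite[Section 18.1]{Ho}.

Fix $x_0\in K$ and $\omega_0=g(x_0)\xi_0\neq0$. Choose $\theta_0\perp\xi_0$ by Definition \ref{def-adm}, and $\cU$ and $B$ by Lemma \ref{lem-symbol}. Shrink $\cU$ so that $\alpha^\sharp\neq0$ on it. Suppose that a complex symmetric tensor $F$ is annihilated by \eqref{symbol} for all $a\in C_0^\infty(\cU)$. Then $F_{ij}\theta^i\theta^j=0$ for all $\theta\in\xi_0^\perp$ near $\theta_0$, so $F$ vanishes on $\xi_0^\perp\times\xi_0^\perp$. If $F$ is also annihilated by the principal symbol of $\delta^s$, then $F_{ij}\xi_0^j=0$, and hence $F=0$.

The tensors $F$ form a finite dimensional space, so finitely many functions $a$ already force this conclusion. Injectivity of a symbol is an open condition, and the cosphere bundle over $K$ is compact. We obtain finitely many pairs $(a_l,B_l)$ such that, with $\Lambda$ the multiplier $(1+\omega\cdot\omega)^{1/2}$, the system
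\[
Q=(\Lambda B_1N_{a_1},\dots,\Lambda B_nN_{a_n},\ \Lambda^{-1}\delta^s)
\]
has injective principal symbol over $K$. Now apply \eqref{elliptic} and \eqref{Nbound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lin}]
Step 1. We show that
\begin{equation}\label{fredholm}
\|h\|_m\lesssim\|\alpha Ih\|_{m+1}+\|h\|_{m-1}\qquad\text{for } h\in\fS.
\end{equation}
Fix $\chi\in C_0^\infty(K^\circ)$ equal to $1$ near $K_0$. Put $w=Gh$ and $w'=(1-\chi)w$. Since $(1-\chi)\Delta^sw=(1-\chi)\delta^sh=0$, we have $\Delta^sw'=-[\Delta^s,\chi]w$. The commutator has order one and $w'|_{\p M}=0$, so \eqref{dirichlet} gives
\[
\|w'\|_{m+1}\lesssim\|w\|_m\lesssim\|h\|_{m-1}.
\]
The field $u=h-D(\chi w)=h^s+Dw'$ belongs to $H^m_K$. It satisfies $Iu=Ih$ by \eqref{ID}, and $\delta^su=\Delta^sw'$. In particular $\|\delta^su\|_{m-1}+\|u\|_{m-1}\lesssim\|h\|_{m-1}$. By Lemma \ref{lem-slice} and Theorem \ref{thm-lin},
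\[
\|h\|_m\lesssim\|h^s\|_m\lesssim\|u\|_m+\|w'\|_{m+1}\lesssim\|\alpha Ih\|_{m+1}+\|h\|_{m-1}.
\]

Step 2. By \eqref{fredholm} and Rellich's theorem, the space $\{h\in\fS:\alpha Ih=0\}$ has finite dimension. If $f\in H^m_{K_0}$ and $\alpha If=0$, then $f-DVf$ lies in this space by \eqref{ID} and \eqref{VD}, and its solenoidal part is $f^s$. Hence $\dim\fL<\infty$.

Step 3. If \eqref{linear} fails, there are $h_n\in\fS$ with $\|h_n\|_m=1$ and $\|\alpha Ih_n\|_{m+1}+\|\Pi h_n\|_0\to0$. A subsequence converges in $H^{m-1}$, and then in $H^m$ by \eqref{fredholm}. Its limit $h\in\fS$ satisfies $\|h\|_m=1$, $\alpha Ih=0$ and $h\perp\fL$. Thus $h^s\in\fL$ and $\|h^s\|_0^2=(h,h^s)=0$. Lemma \ref{lem-slice} gives $h=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-final}

Choose an admissible $\alpha$ by Lemma \ref{lem-rotate}, and define $\fL$ by \eqref{L}. Put $f=\tilde g-g$, and assume that $\varepsilon=\|f\|_{C^{k,\frac12}}$ is small.

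\medskip

Step 1. We construct $\varphi$ so that $\varphi^*\tilde g-g\in\fS$. For vector fields $v$ supported in $K_0$ with $\|v\|_{C^{k,\frac12}}\leq r\leq1$, put $\varphi=\Id+v$ and
\[
R(v)=\varphi^*\tilde g-g-Dv.
\]
This field is supported in $K_0$, and $R(0)=f$. Let $J$ be the Jacobian matrix of $\varphi$, so that $\varphi^*\tilde g=J^t(\tilde g\circ\varphi)J$. The pointwise derivative of $R$ in a direction $u$ is
\[
R'(v)u=u^lJ^t\big((\p_l\tilde g)\circ\varphi\big)J+(\p u)^t(\tilde g\circ\varphi)J+J^t(\tilde g\circ\varphi)\,\p u-Du,
\]
where $Du=u^l\p_lg+(\p u)^tg+g\,\p u$. Each of
\[
J-\Id,\qquad \tilde g\circ\varphi-g,\qquad (\p_l\tilde g)\circ\varphi-\p_lg
\]
is $O(r+\varepsilon)$ in the algebra $C^{k-1,\frac12}$. This is because $g$ is smooth and composition with $\varphi$ is uniformly bounded on that space. Integrating $R'$ along a segment in the ball of radius $r$, we obtain
\[
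\|R(v_1)-R(v_2)\|_{C^{k-1,\frac12}}\lesssim(r+\varepsilon)\|v_1-v_2\|_{C^{k,\frac12}}.
\]

Take $r=C\varepsilon$ with a large fixed $C$. For small $\varepsilon$, the map $v\mapsto-VR(v)$ sends this closed ball into itself and is a contraction. Let $v$ be its fixed point. As $v$ is small in $C^1$, the map $\varphi=\Id+v$ is a diffeomorphism of $\R^d$. It is the identity outside $K_0$, so it restricts to a diffeomorphism of $M$. The field
\[
h=\varphi^*\tilde g-g=Dv+R(v)
\]
is supported in $K_0$, and $Vh=v+VR(v)=0$ by \eqref{VD}. Since $k-1=2m+8$, we have shown that
\begin{equation}\label{small}
h\in\fS,\qquad\|h\|_{C^{2m+8}}\lesssim\varepsilon.
\end{equation}

Step 2. We check that the data are unchanged. The map $\varphi$ is an isometry from $g+h$ to $\tilde g$ and is the identity near $\p M$. Hence $\varphi\circ X(g+h)=X(\tilde g)$. The map $X(g)$ takes values outside $M^\circ$, so for small $\varepsilon$ the map $X(g+h)$ takes values outside $K_0$. There $\varphi=\Id$, and therefore $X(g+h)=X(\tilde g)$.

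\medskip

Step 3. By Corollary \ref{cor-lin}, Proposition \ref{prop-lin} and Step 2,
\[
\|h\|_m\lesssim\|\alpha P\cdot(X(\tilde g)-X(g))\|_{m+1}+\|\Pi h\|_0+\|h\|_{C^{m+4}}^2.
\]
The interpolation inequality $\|h\|_{C^j}^2\lesssim\|h\|_{C^0}\|h\|_{C^{2j}}$, the embedding $H^m\subset C^0$ and \eqref{small} give
\[
\|h\|_{C^{m+4}}^2\lesssim\|h\|_{C^0}\|h\|_{C^{2m+8}}\lesssim\varepsilon\|h\|_m.
\]
For small $\varepsilon$ this term is absorbed by the left side. Since $P$ is a fixed smooth function and $X$ is a component of $\cH^T$, the estimate \eqref{main} follows. \qed

\section*{Appendix: The linearized flow and the transform $I$}

This appendix is not used in the proof. It shows that keeping only one component of the data does not enlarge the kernel.

Let $f$ be smooth and supported in $K$. Write $(X_\tau,P_\tau)=\cH^T(g+\tau f)|_{S_-\p M}$ and $X=X_0$. The derivative $\fX f=(\dot X,\dot P)$ at $\tau=0$ is the linearized flow studied in \cite{BZ}. Geodesic flows preserve the contact form, so for small $\tau$ the one-form $P_\tau\cdot dX_\tau$ on $S_-\p M$ does not depend on $\tau$. Also $P_\tau\cdot P_\tau=1$. Differentiating these two relations and using \eqref{speed}, we find
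\[
P\cdot\dot X=-\tfrac12If,\qquad P\cdot\dot P=0,\qquad
\dot P\cdot dX-\dot X\cdot dP=\tfrac12\,d(If).
\]
At each $z$ these are $2d$ linear equations for $(\dot X,\dot P)\in\R^{2d}$, and they are independent. Indeed, suppose that the right sides vanish. The last two relations say that $(\dot X,\dot P)$ is symplectically orthogonal to the flow direction $(P,0)$ and to $d\cH^T(T_zS_-\p M)$. These span the tangent space of the unit bundle. Hence $(\dot X,\dot P)$ is a multiple of $(P,0)$, and it vanishes by the first relation.

Thus $\fX f$ is obtained from $If$ by a first order differential operator with smooth coefficients, while $If=-2P\cdot\dot X$. Both identities extend by density to $f\in H^m_{K_0}$, in the sense of distributions. Consequently $\alpha If=0$ if and only if $\alpha\fX f=0$, and
\[
\fL=\{f^s: f\in H^m_{K_0},\ \alpha\fX f=0\}.
\]

\end{document}
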